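\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{2em}\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\bf \LARGE Translation-invariance and algebraic decay\\[1mm]
of positional order for planar\\[2mm] Gibbsian point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
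We show that a Gibbsian point process in the plane with a Ruelle bound is
translation-invariant, whatever the finite-range part of its interaction is.
This part may be any measurable many-body potential, with hard cores of any
shape. A pair interaction of infinite range may be added, subject to a
recurrence condition which admits all tails of order $|x|^{-4}$. Under slightly
faster decay we also show that the Fourier mode $k$ of the particle density in
a box of size $n$ has mean square at most $Cn^{-\alpha\min(1,|k|^2)}$. This
applies to Lennard-Jones systems and, uniformly in the boundary condition, to
hard disks at every activity.\\

Key words: Gibbsian point processes, Mermin-Wagner theorem, McBryan-Spencer
bound, hard disks, many-body interaction, structure factor, cluster swapping.
\end{abstract}

%=====================================================================

\section{Introduction}

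The principle that continuous symmetries survive in two dimensions goes back to
N.~D.~Mermin and H.~Wagner (\cite{MW} and \cite{M1}). For lattice spin systems
it is known in a qualitative and in a quantitative form. The invariance of all
Gibbs measures was proved by R.~L.~Dobrushin and S.~B.~Shlosman in \cite{DS},
and D.~Ioffe, S.~Shlosman and Y.~Velenik obtained it in \cite{ISV} for
non-smooth interactions whose couplings generate a recurrent random walk. An
algebraic upper bound on correlations is due to O.~A.~McBryan and T.~Spencer
(\cite{MS}). It was extended to continuous interactions of infinite range by
M.~Gagnebin and Y.~Velenik (\cite{GV}), and a version for measurable
nearest-neighbour interactions by M.~Gagnebin, P.~Mi{\l}o\'s and R.~Peled is
announced in \cite{PS}.

Less is known for the translation of particles in the plane. Mermin's argument
in \cite{M2} needs a smooth pair potential and gives a logarithmic bound on the
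positional order parameter. J.~Fr\"ohlich and C.-E.~Pfister proved the
translation-invariance of Gibbs measures for potentials which are smooth away
from the origin (\cite{FP1} and \cite{FP2}). T.~Richthammer included hard cores
and discontinuities in \cite{Ri1}, which is the starting point of this paper,
and particles with spins in \cite{Ri2}. His theorems concern pair potentials
which are close to a smooth one, in a sense depending on the activity, and they
need a second moment condition on the tail. In \cite{Ri3} and, with M.~Fiedler,
in \cite{FR} he showed that particles in a box of size $n$ are displaced by at
least a multiple of $\sqrt{\log n}$. A bound on the decay of positional
correlations is left for future work in \cite{FR}, and we know of no algebraic
bound valid at all activities, even for hard disks. The one-component plasma,
which is outside the scope of these papers and of ours, has been treated by
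T.~Lebl\'e (\cite{L}).\\

We improve the main theorem of \cite{Ri1} in three respects. All assumptions on
the interaction at bounded distances are dropped, including the restriction to
two-body forces. The second moment condition is relaxed to a recurrence
condition. Finally, for tails with slightly more than two moments we prove that
positional order decays algebraically.

The proofs in \cite{Ri1}, \cite{Ri2}, \cite{Ri3} and \cite{FR} deform a
configuration in a way that respects the hard core, and for a merely measurable
interaction there is no room for such a deformation. Instead we displace every
particle by a small independent noise. The blurred process has a smooth density
for every interaction, so Mermin's integration by parts can be applied to it.
Its effective couplings are conditional covariances given the blurred
configuration, and we show that these are controlled by a subcritical
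percolation. The only regularity needed for this is the continuity of
translations in measure, which every measurable function enjoys.

Several of our tools are borrowed. The bond process is that of \cite{ISV} and
\cite{Ri1}. Covariances are estimated by exchanging clusters between two
replicas, following J.~van den Berg (\cite{B}) and S.~Sheffield (\cite{S}), with
auxiliary variables as in \cite{ES}. The fact that a Gibbs measure becomes
weakly dependent when it is conditioned on a slightly noisy observation is
familiar from the study of short-time Gibbsianness (\cite{EFHR} and \cite{DR}).
Power laws are obtained by iteration over scales also for lattice spins, see
\cite{PS}.\\

Section \ref{secresult} contains the results and Section \ref{secsetting} the
setting. The lemmas stated there are proved in Section \ref{secleset}. Sections
\ref{secmain} and \ref{secdecay} give the main steps of the proofs of Theorems
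\ref{sym} and \ref{decay}, and the lemmas used in these steps are proved in
Sections \ref{seclemain} and \ref{secledecay}.

%=====================================================================

\section{Result} \label{secresult}

Let $|.|$ be the maximum norm and $|.|_2$ the Euclidean norm on $\R^2$, let
$e_1,e_2$ be the unit vectors and $\La_n := [-n,n]^2$. The positional order of
a configuration $X \subset \R^2$ at the wave vector $k \in \R^2$ is measured by
\[
\hat\rho_n(k,X) \, := \, \frac{1}{(2n)^2} \sum_{x \in X \cap \La_n} e^{ik\cdot x}.
\]
We begin with the quantitative result in its simplest case.

\begin{thm} \label{disks}
For the hard disk model with any activity $z>0$ there are constants
$\alpha>0$ and $C<\infty$ such that the Gibbs distribution
$\gamma_{\La_n}(.|\bar X)$ in $\La_n$ satisfies
\[
\int \gamma_{\La_n}(dX|\bar X)\, |\hat\rho_n(k,X)|^2 \,\le\, C n^{-\alpha(1\wedge|k|^2)}
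\]
for all $n \ge 1$, all $k \in \R^2$ and all boundary conditions $\bar X$.
\end{thm}
So the structure factor at $k \neq 0$ stays below the height $n^2$ of a Bragg
peak by a power of $n$. A power law with an exponent proportional to $|k|^2$ is
what the harmonic crystal exhibits at its reciprocal lattice vectors, see
\cite{J}.\\

In general an \emph{interaction} is a pair $(\Phi,U)$. The many-body potential
$\Phi$ is a measurable translation-invariant function from the nonempty finite
subsets of $\R^2$ to $\R\cup\{\infty\}$, which vanishes on all sets whose
diameter exceeds some constant. The pair potential
$U:\R^2\to\R\cup\{\infty\}$ is measurable and symmetric, i.e. $U(-x)=U(x)$. The
inverse temperature is absorbed in the interaction. We impose no further
condition on $\Phi$, and the condition on $U$ only concerns its tail. For a
function $f$ on $\R^2$ let $f^*(x) := \sup_{x'\in x+\La_1}|f(x')|$.

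\begin{defi} \label{deftail}
Let $a>1$. We say that $U$ has a recurrent tail of order $a$ if there are
$R>0$ and a symmetric $C^2$-function $V:\R^2\to\R$ with $\int V^*\,dx<\infty$
and $U \le V$ a.e. on $\La_R^c$, such that
\[
J \, := \, (\partial_1^2V)^* + (\partial_2^2V)^* + 1_{\La_R^c}\big((V-U)\wedge 1\big)
\]
satisfies $\int J(x)|x|^a dx<\infty$ and
\begin{equation} \label{rec}
\int_{\La_1}\frac{dk}{\Psi(k)} = \infty, \quad\text{where }\;
\Psi(k) := |k|^2+\int J(x)(1-\cos k\cdot x)\,dx.
\end{equation}
\end{defi}
Condition \eqref{rec} is the Chung-Fuchs criterion for recurrence, and it holds
automatically if $a\ge2$. The notions of a Gibbs measure and of a Ruelle bound
are recalled in Section \ref{secsetting}. Our main results are the following.

\begin{thm} \label{sym}
Let $z>0$ and let $(\Phi,U)$ be an interaction such that $U$ has a recurrent
tail of some order $a>1$. Then all corresponding Gibbs measures with a Ruelle
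bound are translation-invariant.
\end{thm}

\begin{thm} \label{decay}
Let $z,\zeta>0$ and let $(\Phi,U)$ be an interaction such that $U$ has a
recurrent tail of some order $a>2$. There are $\alpha>0$ and $C<\infty$ such
that
\[
\int\mu(dX)\,|\hat\rho_n(k,X)|^2 \,\le\, Cn^{-\alpha(1\wedge|k|^2)}
\]
for all $n\ge1$, all $k\in\R^2$ and every $\mu$ which is Gibbsian in $\La_n$
and has Ruelle bound $\zeta$.
\end{thm}
The next lemma provides examples.

\begin{lem} \label{leex}
Let $s\ge4$ and $s'>2$. Suppose that outside a bounded set $U=U_1+U_2$, where
$U_1$ is symmetric and $C^2$, $U_1=O(|x|^{-s'})$, and $\partial_1^2U_1$,
$\partial_2^2U_1$ and $U_2$ are $O(|x|^{-s})$. Then $U$ has a recurrent tail of
order $a$ whenever $1<a<s-2$.
\end{lem}
Thus both theorems apply to all interactions of finite range, such as the area
interaction or hard constraints on triples of particles. They also apply to the
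Lennard-Jones potential and to $U(x)=|x|_2^{-s'}$ with $s'>2$. Theorem
\ref{sym} applies to every measurable $U=O(|x|^{-4})$.\\

For comparison we recall Theorem 2 of \cite{Ri1}. There $\Phi=0$, and one
considers the Gibbs measures carried by a tail event on which the interaction
energies converge unconditionally in $\R\cup\{\infty\}$ and the partition
functions are finite. These measures are assumed to have a common Ruelle bound
$\zeta$. They are shown to be translation-invariant if $U$ is \emph{smoothly
approximable}. This means that there is a compact symmetric set
$K\supset\{U=\infty\}$ such that on $K^c$ we have $U=\bar U-\bar u$ with
symmetric functions $\bar U$ and $\bar u\ge0$, that
$\partial_i^2\bar U(x+te_i)\le\psi(x)$ for $|t|\le1$ and $x,x+te_i\in K^c$ with
a bounded function $\psi\ge0$, and that
\begin{equation} \label{old}
\int_{K^c}(\psi+\bar u\wedge1)|x|^2dx<\infty,\qquad
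\int_K 1_{\{U<\infty\}}dx+\int_{K^c}(1-e^{-\bar u})\,dx<\frac1\zeta.
\end{equation}

\begin{lem} \label{lecomp}
If the assumptions of Theorem 2 of \cite{Ri1} hold and the set of Gibbs
measures considered there is not empty, then $U$ has a recurrent tail of order
$2$.
\end{lem}
So Theorem \ref{sym} covers every case of that theorem. It covers more even for
nonnegative pair potentials. A hard core which is open and dense in a large
disk but has small area violates the second condition in \eqref{old}. The
potential $U(x)=(1+\cos|x|_2)/(1+|x|_2^4)$ has no tail of order $2$, since
$|U(x+e_1)+U(x-e_1)-2U(x)|\,|x|^2$ is not integrable. For lattice rotators the
decay $|x|^{-4}$ is the borderline for symmetry breaking (see \cite{KP}); we do
not prove this for particles. We also do not consider particles with spins.

%=====================================================================

\section{Setting} \label{secsetting}

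\subsection{Gibbs measures}

A configuration is a locally finite set $X\subset\R^2$, and
$X_\La:=X\cap\La$. The configuration space carries the $\sigma$-algebra
generated by the numbers $\#X_\La$. For a bounded Borel set $\La$ let
$\nu_\La(.|\bar X)$ be the law of the union of $\bar X_{\La^c}$ and a Poisson
process of unit intensity in $\La$. We set
\[
H_\La(X) := \sum_{\substack{A\subset X\text{ finite}\\ A\cap\La\ne\emptyset}}\Phi(A)
+\sum_{\substack{\{x,x'\}\subset X,\ x \neq x'\\ \{x,x'\}\cap\La\neq\emptyset}}U(x-x'),
\]
and we let $\gamma_\La(.|\bar X)$ be the probability measure proportional to
$z^{\#X_\La}e^{-H_\La(X)}\nu_\La(dX|\bar X)$, whenever this is well defined. A
probability measure $\mu$ is \emph{Gibbsian in} $\Delta\subset\R^2$ if for every
bounded Borel set $\La\subset\Delta$ the kernel $\gamma_\La$ is $\mu$-a.s. well
defined and is the conditional distribution of $X$ given $X_{\La^c}$. It is a
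\emph{Gibbs measure} if it is Gibbsian in $\R^2$. These notions are not affected
by changing $U$ on a null set. We write $\mu(F):=\int F\,d\mu$.

\subsection{Ruelle bounds}

We say that $\mu$ has the \emph{Ruelle bound} $\zeta$ if
\begin{equation} \label{ruelle}
\int\mu(dX)\sum_{\substack{x_1,\ldots,x_m\in X\\ \text{distinct}}}f(x_1,\ldots,x_m)
\,\le\,\zeta^m\int f(x_1,\ldots,x_m)\,dx_1\ldots dx_m
\end{equation}
for all $m$ and all measurable $f\ge0$. In the notation of \cite{Ri1} we have
$\zeta=z\xi$, see Lemma 3 there. If the insertion of a particle never lowers
the energy by more than a constant $c$, then the Gibbs property gives
\eqref{ruelle} with $\zeta=ze^c$. So for such interactions Theorem \ref{sym}
concerns all Gibbs measures. For superstable, lower regular pair potentials the
tempered Gibbs measures have a Ruelle bound by \cite{Ru}.

We call $F$ a \emph{positive series} if
$F(X)=\sum_{A\subset X\text{ finite}}f(A)$ for some measurable $f\ge0$. Let
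$\pi$ be the law of the Poisson process with intensity $\zeta$, and let
$X(g):=\sum_{x\in X}g(x)$.

\begin{lem} \label{lepoi}
Products of positive series are positive series, and so is $e^{X(g)}$ for
$g\ge0$. If $\mu$ has Ruelle bound $\zeta$, then $\mu(F)\le\pi(F)$ for every
positive series $F$. In particular
\begin{equation} \label{mom}
\mu(X(g)^m)^{1/m}\,\le\, C_{m,\zeta}\,(\|g\|_1+\|g\|_\infty)\qquad(g\ge0,\ m\in\N).
\end{equation}
\end{lem}

%=====================================================================

\section{Proof of the lemmas from Sections \ref{secresult} and
\ref{secsetting}} \label{secleset}

\subsection{Examples: Lemma \ref{leex}}

Let $V$ be the sum of $C(1+|x|_2^2)^{-s/2}$ and a symmetric $C^2$-function which
equals $U_1$ outside a bounded set. For large $C$ and $R$ we have $U\le V$ on
$\La_R^c$ and $J=O(|x|^{-s})$. This gives the moment condition and
$\Psi(k)=O(|k|^2\log(2/|k|))$ on $\La_1$, which implies \eqref{rec}.

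\subsection{Smoothly approximable potentials: Lemma \ref{lecomp}}

This lemma is not used in the proofs of the theorems. We first show that
$g:=|U|\wedge1$ is integrable. Let $\mu$ be an extremal Gibbs measure. It is
trivial on tail events, and by Theorem 2 of \cite{Ri1} it has a constant
intensity, which is positive by the Gibbs property. Suppose that
$\int g\,dx=\infty$ and fix $x$. The mean $m_n$ of
$\sum_{x'\in X_{\La_n}}g(x-x')$ tends to infinity, while the second moment is
$O(m_n^2)$ by \eqref{ruelle}. By the Paley-Zygmund inequality
$\sum_{x'\in X}g(x-x')=\infty$ with positive probability, and hence a.s. As the
energy of $x$ relative to $X_{\La_1^c}$ converges unconditionally in
$\R\cup\{\infty\}$, it is a.s. infinite for every $x \in \La_1$. By Fubini's
theorem $\La_1$ is then a.s. empty, a contradiction. So $|U|\wedge1$ is
integrable, and by \eqref{old} $|\bar U|\wedge1$ is integrable on $K^c$.

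Next we show that $\bar U$ itself is integrable near infinity. Let
$K\subset\La_R$. Along lines in direction $e_i$ the function $\partial_i\bar U$
is differentiable with a derivative bounded above, so it is locally absolutely
continuous. For $t>R$ let $P(t,x_2):=\int_t^\infty(t'-t)\psi(t',x_2)dt'$. For
a.e. $x_2$ the function $P-\bar U$ is convex in $t$ and tends to $0$ along a
sequence $t\to\infty$, so it is nonnegative. The integral of $P$ over the half
plane $\{x_1>R\}$ is finite by \eqref{old}. Using four half planes we see that
the positive part of $\bar U$ is integrable on $\La_R^c$. Now fix $t_0\in(0,1)$
with $\|\psi\|_\infty t_0^2\le1/2$. If $|x|>R+1$ and $\bar U(x)\le-1$, then for
$0\le t,t'\le t_0$ the mean of $\bar U$ over the four points $x+(\pm t,\pm t')$
is at most $-1/2$. So $\bar U\le-1/2$ on a quarter of $x+\La_{t_0}$, which is
impossible for large $|x|$. After enlarging $R$, the function
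$f:=\bar U1_{\La_R^c}$ is therefore integrable.

Choose smooth functions $\varphi_l\ge0$ with compact support in $\La_R^c$ and
uniformly bounded second derivatives, such that $\varphi_l\le|x|_2^2$ and
$\varphi_l\to|x|_2^2$ on $\La_{R+1}^c$. Then
$\int(\psi-\partial_i^2f)\varphi_l=\int\psi\varphi_l-\int f\partial_i^2\varphi_l$
is bounded in $l$. By Fatou's lemma
$D:=(|\partial_1^2f|+|\partial_2^2f|)1_{\La_{R+1}^c}$ satisfies
$\int D(x)|x|^2dx<\infty$.

Finally we mollify $f$, using an integral representation in the spirit of
\cite{BIN}. Let $j$ be a smooth even probability density on $\R$ supported in
$\{1/2\le|t|\le1\}$, let $j_s(t):=j(t/s)/s$ and
$\tilde j(t):=-\int_{-\infty}^tt'j(t')dt'$. Then $\tilde j$ is supported in
$[-1,1]$ and $\partial_sj_s(t)=\partial_t^2[\tilde j(t/s)]$. On $\La_{R+2}^c$
and for $0<s\le1$ we get
\[
\partial_s\big(f*(j_s\otimes j_s)\big)
=\partial_1^2f*\big(\tilde j(./s)\otimes j_s\big)
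+\partial_2^2f*\big(j_s\otimes\tilde j(./s)\big).
\]
As $\int_0^1j_s(t)ds\le\|j\|_\infty\log2$ for all $t$, integration over $s$
gives $|f-f*(j\otimes j)|\le C\,D*1_{\La_1}$ a.e. on $\La_{R+2}^c$. Let
$\varphi$ be smooth and symmetric with $1_{\La_1}\le\varphi\le1_{\La_2}$, and
let $V:=f*(j\otimes j)+C\,D*\varphi$. Then $V^*\le C'(|f|+D)*1_{\La_3}$ is
integrable. Outside a bounded set we have a.e. $U\le\bar U\le V$ and
$J\le C'D*1_{\La_3}+\bar u\wedge1$. This proves the lemma.

\subsection{Comparison with the Poisson process: Lemma \ref{lepoi}}

The product of the series with coefficients $f_1$ and $f_2$ has the
coefficients $\sum_{A_1\cup A_2=A}f_1(A_1)f_2(A_2)$, and $e^{X(g)}$ has the
coefficients $\prod_{x\in A}(e^{g(x)}-1)$. For $\pi$ we have equality in
\eqref{ruelle}, so $\mu(F)\le\pi(F)$. Finally $\pi(X(g)^m)$ is the sum, over all
partitions of $\{1,\ldots,m\}$, of the product of $\zeta\int g^{\#I}dx$ over the
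blocks $I$. This gives \eqref{mom}.

%=====================================================================

\section{Proof of Theorem \ref{sym}: Main steps} \label{secmain}

\subsection{Basic constants} \label{secconst}

Let $V$ and $J$ be as in Definition \ref{deftail}. We may assume that
$\zeta\ge1$, that $R$ is an integer bounding the range of $\Phi$, and that
$U\le V$ everywhere on $\La_R^c$. We add $(U-V)1_{\La_R}$ to the two-body part
of $\Phi$. The remaining pair potential is $V-u$, where
\[
u:=(V-U)1_{\La_R^c}\quad\text{satisfies}\quad 0\le u<\infty .
\]
The points $c\in\Z^2$ are called \emph{cells}, and $x$ lies in the cell $c$ if
$x\in c+[-1/2,1/2)^2$. Let $G(c):=\int_{c+\La_2}J\,dx$. We fix $b\in(1,a)$,
with $b>2$ if $a>2$, and then $\theta\in(0,1/2)$ such that
$a(1-2\theta)-b>4\theta$. Since $\sum_cG(c)|c|^a<\infty$, H\"older's inequality
gives $\sum_cG(c)^{1-2\theta}|c|^b<\infty$. Hence we can choose first an integer
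$r\ge R+2$ and then $\delta\in(0,1)$ such that
\[
p(c):=\begin{cases}\delta^\theta&\text{for }0<|c|\le r\\
(8\zeta^2G(c))^{1-2\theta}&\text{for }|c|>r\end{cases}
\quad\text{satisfies}\quad \sum_{c\ne0}p(c)(1+|c|)^b\le\frac12 .
\]
A \emph{step} is a pair $e=\{c,d\}$ of different cells. We write $G(e):=G(c-d)$
and $p(e):=p(c-d)$, and we call $e$ \emph{long} if $|c-d|>r$ and \emph{short}
otherwise. A cell $c$ is \emph{central} if $|c|\le n/2$. A \emph{path} is a
sequence $\gamma=(c_0,\ldots,c_m)$, $m\ge0$, of distinct cells such that
$c_0,\ldots,c_{m-1}$ are central. Let $|\gamma|:=\sum_l|c_l-c_{l-1}|$, and let
$p(\gamma)$ be the product of $p(e)$ over the steps of $\gamma$. For fixed $c_0$
and $m$ we have
\begin{equation} \label{pathsum}
\sum_{\gamma=(c_0,\ldots,c_m)}p(\gamma)(1+|\gamma|)^b\,\le\,2^{-m}.
\end{equation}
From now on $\mu$ has Ruelle bound $\zeta$ and is Gibbsian in $\La_n$. We assume
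$n\ge n_0$ and consider a noise level $0<\ep\le\ep_0$, where $n_0\ge8$ and
$\ep_0\le1/4$ are determined in Lemma \ref{lerough}. These two numbers and all
constants $C$ depend only on the interaction and on $\zeta$. In particular they
do not depend on $\mu$, $n$ or $\ep$. The value of $C$ may change from line to
line.

\subsection{The bond process and the blurred configuration}

Let $X$ have law $\mu$. We enumerate $X_{\La_n}$ in uniformly random order as
$x_1,\ldots,x_N$. These particles are called \emph{interior} and carry the
labels $1,\ldots,N$. The other particles are \emph{exterior}. They are denoted
by $x_i$, $i>N$, and all of them carry the label $0$.

Given $X$, each pair $\{i,j\}$ containing an interior particle is put into the
bond set $B$ independently with probability $1-e^{-u(x_i-x_j)}$. By
\eqref{ruelle} the sums of $u\wedge1$ and of $V^*$ over these pairs are a.s.
finite. So $B$ is finite, and a given value of $B$ has probability
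$e^{-\sum u}\prod_{B}(e^{u}-1)$. The first factor cancels the contribution of
$u$ to $e^{-H_{\La_n}}$.

Let $\phi$ be the probability density on $(-\ep,\ep)$ proportional to
$\exp(-1/(1-t^2/\ep^2))$, and let $s:=-\phi'/\phi$. Under $\phi$ the variable
$\ep s$ is centred, has all moments, and its law does not depend on $\ep$.
Product measures with marginal density $\phi$ are written as $\phi(d\eta)$.
Given all the previous variables let $\xi=(\xi_0,\ldots,\xi_N)$ have law
$\phi(d\xi)$. For any vector $\eta=(\eta_0,\ldots,\eta_N)$ we agree that
$\eta_i:=\eta_0$ for $i>N$. We define
\[
Y_i:=x_i+(\xi_i-\xi_0)e_1\quad\text{and}\quad
x_i(\eta):=Y_i-(\eta_i-\eta_0)e_1\quad\text{for }\eta\in(-\ep,\ep)^{N+1},
\]
so that $x_i=x_i(\xi)$. One should think of the box and its exterior as one
rigid particle, which is blurred by $\xi_0$. Let $c(i)$ be the cell of $Y_i$.
We always have $x_i(\eta)\in c(i)+\La_1$.

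Let $\cA$ be the $\sigma$-algebra generated by $N$, the exterior particles, $B$
and the second coordinates of $x_1,\ldots,x_N$. Let $\cY$ be generated by $\cA$
and $Y_1,\ldots,Y_N$. Different particles a.s. have different second
coordinates, so the points $x_i(\eta)$ are distinct. The substitution
$(x,\xi)\mapsto(Y,\xi)$ has Jacobian one. Hence by the Gibbs property the
conditional law of $\xi$ given $\cY$ is proportional to
\begin{equation} \label{post}
\prod_f f(\eta)\;\phi(d\eta),
\end{equation}
where $f$ runs over the following \emph{factors}, each of which is required to
contain an interior particle:
\begin{enumerate}
\item[(i)] $\exp(-\Phi(\{x_i(\eta):i\in A\}))$ for finite sets $A$ of particles,
\item[(ii)] $\exp(-V(x_i(\eta)-x_j(\eta)))$ for pairs $\{i,j\}$,
\item[(iii)] $\exp(u(x_i(\eta)-x_j(\eta)))-1$ for $\{i,j\}\in B$,
\item[(iv)] $1_{\La_n}(x_i(\eta))$ for $1\le i\le N$.
\end{enumerate}
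The labels of a factor are the labels of its particles, together with $0$ in
case (iv). Since the interaction is translation-invariant, a factor depends on
$\eta$ only through the coordinates given by its labels.

\subsection{Two replicas}

Given $\cY$, let $\xi'$ be an independent copy of $\xi$. For
$T\subset\{0,\ldots,N\}$ let $(\eta^T,\eta'^T)$ arise from $(\eta,\eta')$ by
exchanging $\eta_i$ and $\eta'_i$ for all $i\in T$. We set
\[
q_f(\eta,\eta'):=1-\min_T\frac{f(\eta^T)f(\eta'^T)}{f(\eta)f(\eta')}\in[0,1],
\]
and $q_f:=0$ if the denominator vanishes. Given $\cY$, $\xi$ and $\xi'$, each
factor is declared \emph{active} independently with probability
$q_f(\xi,\xi')$. Constant factors are never active, and a.s. only finitely many
factors are active. For labels $i,j$ we write $i\leftrightarrow j$ if they are
connected in the hypergraph formed by the label sets of the active factors.
Probability, expectation and $L^m$-norms on the resulting space are denoted by
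$\PP$, $\E$ and $\|.\|_m$.

A step is \emph{open} if some active factor contains particles of both of its
cells, and a path is open if all its steps are. Let $v:\R^2\to[0,1]$ be smooth
with support in $\La_\rho$, where $1\le\rho\le n/8$. Let $\Omega$ be the event
that no open path leads from a cell in $\La_{\rho+1}$ to a cell which is not
central. We put
\[
v_0:=0,\quad v_i:=v(Y_i),\quad v_i':=\partial_1v(Y_i)\quad(1\le i\le N),\qquad
\tau_i:=\ep\,(s(\xi_i)-s(\xi'_i))\quad(0\le i\le N)
\]
and define the cost of the generalised translation $ve_1$ by
\begin{equation} \label{Q}
Q:=\sum_{i=1}^Nv_i'^2
+1_\Omega\sum_{\substack{0\le i<j\le N\\ i\leftrightarrow j}}|\tau_i\tau_j|(v_i-v_j)^2
+1_{\Omega^c}\Big|\sum_{j=0}^N\tau_j\Big|\sum_{i=1}^N|\tau_i|v_i^2 .
\end{equation}
An \emph{observable} is a random variable which for each value of $N$ is a
smooth complex function of $Y_1,\ldots,Y_N$. Let $D_i$ be the derivative with
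respect to the first coordinate of $Y_i$, and let $D_v:=\sum_{i=1}^Nv_iD_i$. The
following lemma takes the place of Mermin's inequality.

\begin{lem} \label{lemermin}
Let $F_1,F_2$ be observables such that $F_1$, $F_2$ and $D_vF_1$ are square
integrable, and such that $D_iF_2=0$ whenever $Y_i\in\supp v$. Then
\[
\ep^2\,|\E[F_2\,D_vF_1]|^2\,\le\,\E[|F_1|^2]\;\E[|F_2|^2Q].
\]
\end{lem}

\subsection{Open paths}

In order to estimate $Q$ we show that open paths are subcritical. Let
\[
Z_c:=1+\sum_{1\le i\le N:\,c(i)=c}(1+|\tau_i|)\quad\text{and}\quad
Z(\gamma):=Z_{c_0}Z_{c_m}1_{\{\gamma\text{ open}\}}
\quad\text{for }\gamma=(c_0,\ldots,c_m).
\]

\begin{lem} \label{lepath}
\begin{enumerate}
\item[(a)] If no two of the paths $\gamma_1,\ldots,\gamma_m$ share a cell, then
$\E\prod_lZ(\gamma_l)\le C^m\prod_lp(\gamma_l)$.
\item[(b)] If $e$ is a long step of the path $\gamma$, then
$\E Z(\gamma)\le C\,G(e)\prod_{e'\ne e}p(e')$, where $e'$ runs over the other
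steps of $\gamma$.
\end{enumerate}
\end{lem}
This allows us to compare $Q$ with the energy
\[
\cE(v):=\sum_c\omega_c^2+\sum_{c,d}G(c-d)(v(c)-v(d))^2,\quad\text{where }\;
\omega_c:=\sup_{c+\La_1}|\nabla v|_2 .
\]

\begin{lem} \label{lecost}
There is $\kappa\in(0,1]$, depending only on $b$, such that
$\E Q\le C\cE(v)+C\rho^4n^{-\kappa}$.
\end{lem}

\begin{lem} \label{lerec}
For every bounded $\Delta\subset\R^2$ there are smooth functions
$v:\R^2\to[0,1]$ with compact support and $v=1$ on $\Delta$, for which $\cE(v)$
is arbitrarily small.
\end{lem}

\subsection{Final steps of the proof}

Let $\mu$ be a Gibbs measure with Ruelle bound $\zeta$, let $g\ge0$ be smooth
with compact support and let $\ep\le\ep_0$. We put
$F_1:=\exp(-\sum_{i=1}^Ng(Y_i))$ and $F_2:=1$. If $v=1$ on $\supp g$, then
\[
\E[D_vF_1]=-\E\Big[F_1\sum_{i=1}^N\partial_1g(Y_i)\Big]=:I_\ep .
\]
For large $n$ this number depends neither on $n$ nor on $v$. Lemmas
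\ref{lemermin} and \ref{lecost} give
$\ep^2I_\ep^2\le C\cE(v)+C\rho^4n^{-\kappa}$. We let $n\to\infty$ and then use
Lemma \ref{lerec} to get $I_\ep=0$. For $\ep\to0$ dominated convergence yields
$\mu(e^{-X(g)}X(\partial_1g))=0$. Applying this to the translates of $g$ we see
that
\[
t\,\mapsto\,\mu\big(e^{-X(g(.+te_1))}\big)
\]
has derivative zero. These Laplace functionals determine the law of a point
process, so $\mu$ is invariant under translations in direction $e_1$. Our
assumptions are symmetric in the two coordinates, and Theorem \ref{sym}
follows.

%=====================================================================

\section{Proof of the lemmas from Section \ref{secmain}} \label{seclemain}

\subsection{Integration by parts: Lemma \ref{lemermin}}

We condition on $\cA$ and write $\E_\cA$ for the conditional expectation. Then
$N$ is fixed, $Y_1,\ldots,Y_N$ are bounded and all variables below are
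integrable. For $0\le i,j\le N$ let $s_i:=s(\xi_i)$, $t_{ij}:=s_is_j$ if
$i\ne j$, and $t_{ii}:=\phi''(\xi_i)/\phi(\xi_i)$. With
$D_0:=-\sum_{i=1}^ND_i$, integration by parts in $\xi$ for fixed
$x_1,\ldots,x_N$ gives
\begin{equation} \label{ibp}
\E_\cA[s_iF]=\E_\cA[D_iF]\quad\text{and}\quad\E_\cA[t_{ij}F]=\E_\cA[D_iD_jF]
\end{equation}
for every observable $F$. Let $\sigma_i:=\E[s_i|\cY]$ and
$K_{ij}:=\E[t_{ij}|\cY]-\sigma_i\sigma_j$. As $\sum_{j=0}^ND_j=0$, \eqref{ibp}
implies $\sum_j\sigma_j=0$ and $\sum_j\E[t_{ij}|\cY]=0$. So the symmetric matrix
$K$ has row sums zero. For $i\neq j$ the entry $K_{ij}$ is the conditional
covariance of $s_i$ and $s_j$, hence $2\ep^2K_{ij}=\E[\tau_i\tau_j|\cY]$.
Therefore
\begin{equation} \label{sumrule}
-\sum_{i,j}K_{ij}v_iv_j=\sum_{i<j}K_{ij}(v_i-v_j)^2
=\frac1{2\ep^2}\,\E\Big[\sum_{0\le i<j\le N}\tau_i\tau_j(v_i-v_j)^2\Big|\cY\Big].
\end{equation}
Let $\Sigma:=\sum_{i\ge1}v_i'$, $\Sigma':=\sum_{i\ge1}v_i\,\partial_1^2v(Y_i)$,
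$S:=\sum_iv_i\sigma_i-\Sigma$ and $F:=|F_2|^2$. By the assumption on $F_2$, no
derivative of $F$ appears when we apply \eqref{ibp} to $Fv_iv_j$ and to
$Fv_iv_j'$. We obtain
\begin{align*}
\E_\cA\Big[F\sum_{i,j}v_iv_jt_{ij}\Big]
&=\E_\cA\Big[F\Big(\Sigma^2+\sum_iv_i'^2+2\Sigma'\Big)\Big],\\
\E_\cA\Big[F\,\Sigma\sum_iv_i\sigma_i\Big]&=\E_\cA\big[F(\Sigma^2+\Sigma')\big].
\end{align*}
Expanding $S^2$ and inserting $\sigma_i\sigma_j=\E[t_{ij}|\cY]-K_{ij}$ now gives
\begin{equation} \label{fisher}
\E_\cA[FS^2]=\E_\cA\Big[F\Big(\sum_iv_i'^2-\sum_{i,j}K_{ij}v_iv_j\Big)\Big].
\end{equation}
Next let $m_f:=\min_Tf(\eta^T)f(\eta'^T)$. Given $\cY$, the joint law of
$(\xi,\xi')$ and the set of active factors is proportional to
\[
\prod_{f\text{ not active}}m_f\prod_{f\text{ active}}\big(f(\eta)f(\eta')-m_f\big)\;
\phi(d\eta)\,\phi(d\eta').
\]
This expression does not change if the replicas are exchanged on the cluster
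$T$ of a label $i$. Indeed, $m_f$ is invariant under all exchanges, and an
active factor has either all or none of its labels in $T$. If $j\notin T$ the
exchange reverses the sign of $\tau_i\tau_j$. The event $\Omega$ is determined
by $\cY$ and the active factors, so
$\E[\tau_i\tau_j1_\Omega1_{\{i\not\leftrightarrow j\}}|\cY]=0$ for $i \neq j$.
On $\Omega^c$ we use
\[
\sum_{i<j}\tau_i\tau_j(v_i-v_j)^2
=\sum_j\tau_j\sum_i\tau_iv_i^2-\Big(\sum_i\tau_iv_i\Big)^2
\le\Big|\sum_j\tau_j\Big|\sum_i|\tau_i|v_i^2 .
\]
Together with \eqref{sumrule} and \eqref{fisher} this shows
$\ep^2\E_\cA[FS^2]\le\E_\cA[FQ]$. Finally \eqref{ibp}, applied to $v_iF_1F_2$,
gives $\E_\cA[F_2D_vF_1]=\E_\cA[F_1F_2S]$. The lemma follows from the
Cauchy-Schwarz inequality.

\subsection{Long steps and weights}

For a long step $e=\{c,d\}$ let $W_e:=1$ if a bond of $B$ joins a particle of
$c$ to a particle of $d$, and otherwise let
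\[
W_e:=1\wedge\sum_{c(i)=c,\,c(j)=d}\ \sup_{|t|\le2\ep}|\partial_1^2V(Y_i-Y_j+te_1)| .
\]
This variable is $\cY$-measurable. The cells of a non-constant factor of type
(i) are within distance $R+2\le r$ of each other, so $e$ can only be opened by
factors of type (ii) or (iii). For a factor of type (ii), $q_f$ is bounded by
the modulus of a mixed second difference of $V$ with increments at most $2\ep$,
and hence by the supremum above. So
\begin{equation} \label{We}
\PP(e\text{ open}\,|\,\cY,\xi,\xi')\le W_e .
\end{equation}
Given the positions $x_i$ and $\xi$, the variables $W_e$ are independent, and
\begin{equation} \label{Wmean}
\E[W_e\,|\,(x_i),\xi]\le\sum_{c(i)=c,\,c(j)=d}J(x_i-x_j).
\end{equation}
If $\mathcal L$ is a set of long steps taken from a family of disjoint paths,
then
\begin{equation} \label{forest}
\E\prod_{e\in\mathcal L}W_e\,\le\,\prod_{e\in\mathcal L}8\zeta^2G(e).
\end{equation}
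To see this we multiply out the sums \eqref{Wmean}. Particles in different
cells are distinct, and a cell belongs to at most two steps. In a cell
belonging to two steps we distinguish whether the two chosen particles
coincide. This gives at most $2^{\#\mathcal L}$ cases. In each of them we sum
over distinct particles placed on the vertices of a forest with $\#\mathcal L$
edges, at most $2\#\mathcal L$ vertices and at most $\#\mathcal L$ components.
We now relax $c(i)=c$ to $x_i\in c+\La_1$, apply \eqref{ruelle} and integrate
from the leaves. An edge $e$ contributes at most $G(e)$ and a root contributes
$4$, which proves \eqref{forest}.

In particular $W_e=0$ a.s. if $G(e)=0$, and such steps can be ignored. For part
(b) of Lemma \ref{lepath} we have to carry one long step through all estimates.
A \emph{weight} is a triple $(W,h,\Delta_0)$ which is either $(1,1,\emptyset)$
or is given, for a long step $e=\{c,d\}$, by
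\[
W:=\frac{W_e}{G(e)},\quad
h(X):=\sum_{x\in X_{c+\La_1}}\sum_{x'\in X_{d+\La_1}}\frac{J(x-x')}{G(e)},\quad
\Delta_0:=(c+\La_1)\cup(d+\La_1).
\]
In both cases $W$ is $\cY$-measurable, it involves only bonds within
$\Delta_0$, and $\E[W|(x_i),\xi]\le h(X)$. The function $h$ is a positive
series depending only on $X_{\Delta_0}$. For bounded $g\ge0$ the Mecke formula
for the Poisson process gives
\begin{equation} \label{mecke}
\pi\big(h\,e^{X(g)}\big)\le4\zeta^2e^{2\|g\|_\infty}\exp\Big(\zeta\int(e^g-1)\,dx\Big).
\end{equation}
If $g\le1$ this is at most $C\exp(2\zeta\int g\,dx)$.

As a first application we show that for every weight, every $m\ge1$ and every
finite set $S$ of cells
\begin{equation} \label{Zmom}
\E\Big[W\prod_{c\in S}Z_c^m\Big]\le C_m^{\#S+1}.
\end{equation}
Indeed, $\prod_{c\in S}Z_c$ is at most the product of
$(2+\ep|s(\xi_i)|)(2+\ep|s(\xi'_i)|)$ over the interior particles with
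$c(i)\in S$. Given $\cY$ the replicas have the same law, so by the
Cauchy-Schwarz inequality the left hand side of \eqref{Zmom} is at most
$\E[W\prod_i(2+\ep|s(\xi_i)|)^{2m}]$. We extend the product to all interior
particles with $x_i\in S+\La_1$ and integrate over $B$ and $\xi$. The result is
at most $\mu(he^{X(g)})$, where $g$ is a multiple of $1_{S+\La_1}$ with a
coefficient depending only on $m$. Now Lemma \ref{lepoi} and \eqref{mecke}
apply.

\subsection{Rough cells}

A factor is \emph{short} if the cells of its particles are within distance $r$
of each other. A cell is \emph{rough} if one of its particles belongs to an
active short factor. The next lemma replaces all regularity assumptions on the
interaction.

\begin{lem} \label{lerough}
There are $\ep_0$, $n_0$ and $C$ such that for $\ep\le\ep_0$, $n\ge n_0$, every
weight and every set $S$ of central cells
\[
\E\big[W1_{\{\text{all }c\in S\text{ are rough}\}}\big]\le C\delta^{\#S}.
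\]
\end{lem}
\Pf
We will choose first an integer $M\ge2r+4$ and then $\ep_0$, and we take
$n_0\ge2M+4$. For a central cell $c$ let $I_c:=\{i:|c(i)-c|\le r\}$ and
$\Delta_c:=c+\La_{r+1}$. (The symbol $\Delta_0$ is reserved for the weight.)
All particles whose cell is within distance $M$ of $c$ are interior, and their
factors of type (iv) are constant. Let $F_c$ be the product of those factors of
types (i) and (iii) which consist of such particles and meet $I_c$. We consider
five properties of $c$:
\begin{enumerate}
\item[(1)] $\sum_{i\in I_c}\sum_{j\ne i}\sup_\eta|V(x_i(\eta)-x_j(\eta))|>M^2$.
\item[(2)] A bond joins a particle of $I_c$ to a particle $j$ with $|c(j)-c|>M$.
\item[(3)] $\int F_c(\eta_{I_c},\xi_{I_c^c})\,\phi(d\eta_{I_c})<F_c(\xi)/2$,
where the coordinates outside $I_c$ are those of $\xi$.
\item[(4)] Property (3) holds with $\xi'$ in place of $\xi$.
\item[(5)] The cell $c$ is rough and has none of the properties (1)--(4).
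\end{enumerate}
Let $P_l(S)$ be the expectation of $W$ on the event that all $c\in S$ have
property $(l)$, and let $\delta_1:=(\delta/2)^5$. It suffices to show
\begin{equation} \label{five}
P_l(S)\le C\delta_1^{\#S}\quad\text{for }l=1,\ldots,5
\text{ and all sets $S$ of central cells}.
\end{equation}
Indeed, if all cells of $S$ are rough then a fifth of them share one of the
properties, and a union bound gives $5\cdot2^{\#S}C\delta_1^{\#S/5}$.

Call $S$ \emph{$m$-separated} if the squares $c+\La_{m+1}$, $c\in S$, are
disjoint from each other and from $\Delta_0$. Every $S$ has an $m$-separated
subset with at least $\#S/(2m+3)^2-8$ elements. Thus \eqref{five} follows if it
holds for $m$-separated sets with $\delta_1^{(2m+3)^2}$ in place of $\delta_1$.

\emph{Property (1).} Let $g_0(x):=1_{\La_{r+1}}(x)+\sup_{x+\La_{r+2}}|V|$. As
$V^*$ is integrable, $C_0:=\sup_x\sum_cg_0(x-c)$ is finite, and
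$\int g_0\,dx\le C_0$. The sum in (1) is at most $X(g_0(.-c))^2$. The function
$g:=C_0^{-1}\sum_{c\in S}g_0(.-c)$ satisfies $g\le1$ and $\int g\,dx\le\#S$, and
on the event in question $X(g)\ge M\#S/C_0$. By Lemma \ref{lepoi} and
\eqref{mecke}
\[
P_1(S)\le C\exp\big((2\zeta-M/C_0)\#S\big),
\]
which gives \eqref{five} if $M$ is large.

\emph{Property (2).} Let $S$ be $r$-separated. A bond as in (2) starts in
$\Delta_c$, ends outside $\Delta_c$ and is longer than $M/2$. Choose one for
each $c\in S$, and draw an arrow from $c$ to $c'\in S$ if it ends in
$\Delta_{c'}$. A loopless graph with out-degrees at most one is $3$-colourable.
So there is $S'\subset S$ with $\#S'\ge\#S/3$ such that the bonds chosen for
$S'$ end outside $\Delta:=\bigcup_{c\in S'}\Delta_c$. These bonds are distinct
and none of them lies within $\Delta_0$. With $J_M:=J1_{\La_{M/2}^c}$ and Lemma
\ref{lepoi}, the contribution of a fixed $S'$ to $P_2(S)$ is at most
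\[
\pi\Big(h\prod_{c\in S'}\sum_{x\in X_{\Delta_c}}\sum_{x'\in X\setminus\Delta}J_M(x-x')\Big)
\le\pi\Big(h\prod_{c\in S'}X(g_c)\Big),\quad g_c:=\zeta J_M*1_{\Delta_c}.
\]
Here we have integrated over the independent configurations $X_{\Delta_c}$. Let
$t_M:=1/M+\zeta\int J_M\,dx$ and $g:=\sum_{c\in S'}g_c/t_M$. Then $g\le1$,
$\int g\,dx\le(2r+2)^2\#S'$ and $\prod_cX(g_c)\le t_M^{\#S'}e^{X(g)}$. For large
$M$ we get from \eqref{mecke}
\[
P_2(S)\le C\,2^{\#S}\big(t_M\,e^{2\zeta(2r+2)^2}\big)^{\#S/3}.
\]
As $t_M\to0$, we can now fix $M$ such that \eqref{five} holds for $l=1,2$.

\emph{Reduction of property (5).} From now on let $S$ be $M$-separated, and let
$I:=\bigcup_{c\in S}I_c$. Properties (1) and (2) are $\cY$-measurable. Suppose
that no cell of $S$ has either of them. If we change $\xi_I$ in \eqref{post},
the product of the factors of type (ii) changes by a factor of at least
$e^{-2M^2\#S}$. All other factors which change occur in exactly one $F_c$, and
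$F_c$ does not depend on the coordinates in $I\setminus I_c$. So at every $\xi$
for which no cell of $S$ has property (3), the conditional density of $\xi_I$
with respect to $\phi(d\eta_I)$, given $\cY$ and the other coordinates, is at
most $(2e^{2M^2})^{\#S}$. The same holds for $\xi'$. The short factors
containing a particle of $c$ have all their particles in $I_c$. As the replicas
are conditionally independent, we obtain
\[
P_5(S)\le(2e^{2M^2})^{2\#S}\,\E\Big[W\prod_{c\in S}q_c\Big],\quad
q_c:=\iint\Big(1\wedge\sum_fq_f(\eta,\eta')\Big)\phi(d\eta)\phi(d\eta'),
\]
where the sum extends over these short factors.

\emph{Properties (3), (4) and (5).} For $x=(x_1,\ldots,x_m)\in(\R^2)^m$ consider
the finitely many functions $f(x)$ given by $e^{-\Phi}$ of a subset of the
points, or by $e^{-V}$ or $e^u-1$ of the difference of two points. For
$\xi\in(-\ep,\ep)^m$ we regard them as functions of $\eta$ by inserting the
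points $x_i+(\xi_i-\eta_i)e_1$. Let $\Theta(x,\xi):=1$ if the inequality in (3)
holds for some product $F$ of distinct such functions and some index set in
place of $F_c$ and $I_c$. Otherwise let $\Theta(x,\xi)$ be given by the formula
for $q_c$, with the sum extending over all these functions. For $m=0$ we have
$\Theta=0$. Let $\bar\Theta_\ep(x):=\int\Theta(x,\xi)\phi(d\xi)$, which is a
translation-invariant function of the set $\{x_1,\ldots,x_m\}$. We claim that
\begin{equation} \label{lebesgue}
\lambda_\ep:=\sum_{m\ge1}\frac{\zeta^m}{m!}\int_{\La_{M+1}^m}\bar\Theta_\ep(x)\,dx
\,\to\,0\quad\text{as }\ep\to0 .
\end{equation}
By dominated convergence we may fix $m$. Let $x$ be uniform in $\La_{M+1}^m$
and let $\xi,\eta,\eta'$ be independent noises. Translation is continuous with
respect to local convergence in measure, as follows from Lusin's theorem. So
for every real measurable $F$ we have $F(x+t)-F(x)\to0$ in probability, if $t$
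is independent of $x$ and has components of size at most $2\ep$. The inequality
in (3) implies that $F(x)>0$ and that the resampled value of $F$ is less than
$3F(x)/4$ with conditional probability at least $1/3$. Hence its probability
tends to $0$. For $q_f$ we apply the same fact to $f$ and to $1_{\{f>0\}}$. On
$\{f(x)>0\}$ all ratios in the definition of $q_f$ tend to $1$ in probability.
The probability that $f(x)=0$ while the denominator is positive tends to $0$.
So $q_f\to0$ in probability, and \eqref{lebesgue} follows.

The common shift by $\xi_0-\eta_0$ does not affect the factors of types
(i)--(iii). So both $q_c$ and the indicator of property (3) are bounded by
$\Theta$, evaluated at the particles of $X$ in $c+\La_{M+1}$ and their noises.
These squares are disjoint from each other and from $\Delta_0$. Integrating
over $B$ and $\xi$ and then using Lemma \ref{lepoi}, we can bound
$P_3(S)$ and $\E[W\prod_cq_c]$ by
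\[
\mu\Big(h\prod_{c\in S}\bar\Theta_\ep(X_{c+\La_{M+1}})\Big)
\le\pi\Big(h\prod_{c\in S}\ \sum_{A\subset X_{c+\La_{M+1}}}\bar\Theta_\ep(A)\Big)
=\pi(h)\,\lambda_\ep^{\#S}.
\]
Moreover $P_4(S)=P_3(S)$, because $W$ is $\cY$-measurable. By \eqref{lebesgue}
there is $\ep_0\le1/4$ such that
$(2e^{2M^2})^2\lambda_\ep\le\delta_1^{(2M+3)^2}$ for all $\ep\le\ep_0$. This
gives \eqref{five} for $l=3,4,5$. \qed

\subsection{Open paths: Lemma \ref{lepath}}

In case (a) let $W:=1$ and let $\mathcal L$ be the set of all long steps of the
given paths. In case (b) let $W:=W_e/G(e)$ and omit $e$ from $\mathcal L$. Let
$S$ be the set of the initial cells of all short steps. These cells are central
and distinct, and they are rough if the paths are open. Let $Z$ be the product
of the variables $Z_c$ at the two ends of all paths.

Given $\cY$, $\xi$ and $\xi'$, different long steps are opened by disjoint sets
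of factors, none of which is short. By \eqref{We} the expectation to be
estimated, divided by $G(e)$ in case (b), is at most
\[
\E\Big[WZ\,1_{\{S\text{ rough}\}}\prod_{e'\in\mathcal L}W_{e'}\Big]
\le\E\big[WZ^{1/\theta}\big]^\theta\;\E\big[W1_{\{S\text{ rough}\}}\big]^\theta\;
\E\Big[W\prod_{e'\in\mathcal L}W_{e'}\Big]^{1-2\theta}.
\]
Here we have used H\"older's inequality and $W_{e'}\le1$. The three terms are
bounded by \eqref{Zmom}, Lemma \ref{lerough} and \eqref{forest}. By the
definition of $p$ this gives both assertions.

\subsection{Expected cost: Lemma \ref{lecost}}

Write $c\sim d$ if there is an open path from $c$ to $d$; in particular
$c\sim c$. An active factor with label $0$ contains a particle whose cell is
not central. So on $\Omega$ a cluster containing a label $i$ with $v_i\ne0$
consists of interior particles in central cells, and these cells are joined by
open paths. Hence $Q\le CQ_1+Q_2$, where $Q_2$ is the last term in \eqref{Q} and
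\begin{equation} \label{Q1}
Q_1:=\sum_{c\sim d}Z_cZ_d\,\Gamma(c,d),\qquad
\Gamma(c,d):=\omega_c^2+\omega_d^2+(v(c)-v(d))^2 .
\end{equation}
We bound $Q_1$ by the sum of $Z(\gamma)\Gamma(c_0,c_m)$ over all paths
$\gamma=(c_0,\ldots,c_m)$ and use
\[
(v(c_0)-v(c_m))^2\le m\sum_{l=1}^m(v(c_l)-v(c_{l-1}))^2 .
\]
To the $l$-th summand we apply Lemma \ref{lepath}(b) if the $l$-th step is long.
To all other terms we apply Lemma \ref{lepath}(a). For a fixed $l$-th step the
summation over the other steps gives at most $2^{1-m}$. The short steps are
controlled by
\begin{equation} \label{incr}
\sum_c(v(c+d)-v(c))^2\le C|d|^2\sum_c\omega_c^2\qquad(d\in\Z^2).
\end{equation}
Altogether $\E Q_1\le C\sum_{m\ge0}(m^2+1)2^{-m}\cE(v)\le C\cE(v)$.

A path from $\La_{\rho+1}$ to a cell which is not central has
$|\gamma|\ge n/4$. So Lemma \ref{lepath}(a) and \eqref{pathsum} give
$\PP(\Omega^c)\le C\rho^2n^{-b}$. Given $N$, the variables $\ep s(\xi_j)$ are
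independent and centred, and the same holds for $\xi'$. By \eqref{mom} we get
$\|\sum_j\tau_j\|_m\le C_mn$ for every $m$, and \eqref{Zmom} gives
$\|\sum_i|\tau_i|v_i^2\|_m\le C_m\rho^2$. Choose $t>1$ such that
$\kappa:=b/t-1\in(0,1]$. H\"older's inequality yields
\begin{equation} \label{Q2}
\E Q_2\le Cn\rho^2\,\PP(\Omega^c)^{1/t}\le C\rho^4n^{-\kappa}.
\end{equation}

\subsection{Functions of small energy: Lemma \ref{lerec}}

For $0<t<t'\le1$ let
\[
I:=\int_{t<|k|<t'}\frac{dk}{\Psi(k)}\quad\text{and}\quad
w(x):=\frac1I\int_{t<|k|<t'}\frac{e^{ik\cdot x}}{\Psi(k)}\,dk .
\]
The function $w$ is real and smooth, it vanishes at infinity, $w(0)=1$ and
$|\nabla w|_2\le2t'$. We fix $t'$ so small that $w\ge3/4$ on $\Delta$ for all
$t$. By the Sobolev inequality on the squares $c+\La_1$ and Plancherel's
theorem, the first sum in $\cE(w)$ is at most
$CI^{-2}\int_{t<|k|<t'}|k|^2\Psi(k)^{-2}dk\le C/I$. For $x\in d+\La_2$ we have
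$|e^{ik\cdot d}-1|\le|e^{ik\cdot x}-1|+4|k|$, and so
$\sum_dG(d)|e^{ik\cdot d}-1|^2\le C\Psi(k)$. By Parseval's identity on $\Z^2$
the second sum in $\cE(w)$ is at most $C/I$ as well. Let $v$ be the composition
of $w$ with a fixed smooth function $\R\to[0,1]$ which is $0$ below $1/4$ and
$1$ above $3/4$. Then $v$ has compact support, $v=1$ on $\Delta$ and
$\cE(v)\le C/I$. By \eqref{rec} we have $I\to\infty$ as $t\to0$.

%=====================================================================

\section{Proof of Theorems \ref{disks} and \ref{decay}: Main steps}
\label{secdecay}

\subsection{Concentration of the cost}

We keep the construction of Section \ref{secmain}, where now $b>2$. Let
$\beta:=\kappa/16$. We enlarge $n_0$ whenever necessary. Fix a smooth function
$\vartheta:\R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.
For
\[
L\ge e,\qquad n^\beta\le\ell\le L\ell\le n^{2\beta}\quad\text{and}\quad|x'|\le2n^{2\beta}
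\]
we consider the function
\begin{equation} \label{vlog}
v(x):=\vartheta\Big(\frac{\log(|x-x'|_2/3\ell)}{\log\sqrt L}\Big).
\end{equation}
It equals $1$ on $x'+\La_{2\ell}$ and is supported in $x'+\La_{3\sqrt L\ell}$,
so we may take $\rho=6n^{2\beta}$. Moreover
\begin{equation} \label{vgrad}
|\nabla v(x)|_2\le\frac{C}{(\ell+|x-x'|)\log L}.
\end{equation}
The expected cost of $v$ is of order $1/\log L$. We need this bound to persist
when $Q$ is weighted by another random variable.

\begin{lem} \label{leconc}
There are constants $\kappa_1>0$ and $m_1\in\N$ such that for all functions
\eqref{vlog} and every random variable $F$
\[
\E[|F|^2Q]\le\frac{C}{\log L}\,\E[|F|^2]+Cn^{-\kappa_1}\|F\|_{m_1}^2 .
\]
\end{lem}

\subsection{Contraction from scale to scale}

Lemmas \ref{lemermin} and \ref{leconc} show that the local order parameters of
two distant regions are nearly orthogonal. So the mean square of the order
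parameter is halved when the scale is multiplied by a suitable factor $L$.
Iteration gives the following bound.

\begin{lem} \label{lescale}
There is $\alpha_0>0$ with the following property. For $n\ge n_0$ and
$k\in\R^2$ there is a probability density $\chi$ supported in $\La_n$ such that
\[
\int\mu(dX)\Big|\sum_{x\in X}\chi(x)e^{ik\cdot x}\Big|^2\le Cn^{-\alpha_0(1\wedge|k|^2)}
\]
for every $\mu$ which is Gibbsian in $\La_n$ and has Ruelle bound $\zeta$.
\end{lem}

\subsection{Final steps of the proof}

Let $\mu$ be as in Theorem \ref{decay}. For $n<n_0^2$ the assertion follows from
\eqref{mom}. Otherwise let $\chi$ be given by Lemma \ref{lescale} for $\sqrt n$
in place of $n$. The lemma applies to the translates of $\mu$ by all vectors in
$\La_{n-\sqrt n}$. With $g:=\chi*1_{\La_{n-\sqrt n}}$, Minkowski's inequality
gives
\[
\int\mu(dX)\Big|\frac1{(2n)^2}\sum_{x\in X}g(x)e^{ik\cdot x}\Big|^2
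\le Cn^{-\alpha_0(1\wedge|k|^2)/2}.
\]
The function $|1_{\La_n}-g|$ is at most $1$ and vanishes outside a set of area
$Cn^{3/2}$. By \eqref{mom}, replacing $g$ by $1_{\La_n}$ causes an error of
mean square at most $C/n$. This proves Theorem \ref{decay} with
$\alpha:=1\wedge(\alpha_0/2)$.

For Theorem \ref{disks} let $R$ be the diameter of the disks, and let $\mu$ be
the law of $X_{\La_n}$ under $\gamma_{\La_n}(.|\bar X)$. For every $\bar X$ this
measure has Ruelle bound $z$ and is Gibbsian in $\La_{n-R}$. For $n \ge R+1$ we
apply Theorem \ref{decay} in this square and bound the contribution of
$\La_n\setminus\La_{n-R}$ by \eqref{mom}. Smaller $n$ are covered by
\eqref{mom} alone.

%=====================================================================

\section{Proof of the lemmas from Section \ref{secdecay}} \label{secledecay}

\subsection{Concentration of the cost: Lemma \ref{leconc}}

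It suffices to find constants $C_1$ and $\kappa_2>0$ such that
\begin{equation} \label{excess}
\E\,(Q-C_1/\log L)_+\le Cn^{-\kappa_2}.
\end{equation}
Indeed, $Q\le C(\sum_{i=0}^N(1+|\tau_i|))^2$, so $\|Q\|_2\le Cn^4$. By
interpolation \eqref{excess} implies
$\|(Q-C_1/\log L)_+\|_t\le Cn^{-\kappa_2/2}$ for some $t>1$, and the lemma
follows from H\"older's inequality.

We use the bound $Q\le CQ_1+Q_2$ with $Q_1$ from \eqref{Q1}. By \eqref{Q2} and
the choice of $\beta$ we have $\E Q_2\le Cn^{-\kappa/2}$. Let
$\lambda:=\ell^{1/8}$ and $g_c:=\sup_{c+\La_{\lambda+1}}|\nabla v|_2^2$. From
\eqref{vgrad} and the size of the support of $v$ we get
\[
\sum_c\omega_c^2\le\sum_cg_c\le\frac C{\log L}\quad\text{and}\quad
g_c\le\frac{C}{\ell^2\log L}.
\]
First consider the pairs $c\sim d$ which are joined by an open path with
$|\gamma|>\lambda$. By Lemma \ref{lepath}(a), \eqref{incr} and \eqref{pathsum}
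their contribution to $Q_1$ has expectation at most $C\lambda^{2-b}$. The
contribution of the other pairs is at most $C\sum_cg_cT_c$, where
\[
T_c:=\sum_dZ_cZ_d(1+|c-d|)^2\,
1_{\{\text{there is an open path from $c$ to $d$ with }|\gamma|\le\lambda\}} .
\]
By \eqref{Zmom} we have $\|T_c\|_4\le C\lambda^4=C\sqrt\ell$, and so
$\E(T_c-\ell)_+\le\ell^{-3}\E T_c^4\le C/\ell$. It remains to treat
$T:=\sum_cg_c(T_c\wedge\ell)$.

Paths with $|\gamma|\le\lambda$ which start more than $2\lambda$ apart are
disjoint. So Lemma \ref{lepath}(a) and \eqref{pathsum} give
$\E\prod_{c\in S}T_c\le C^{\#S}$ whenever the cells of $S$ are pairwise more
than $2\lambda$ apart. We expand $T^m$ as a sum over $c_1,\ldots,c_m$. If $c_l$
is within distance $2\lambda$ of one of $c_1,\ldots,c_{l-1}$, we bound
$T_{c_l}\wedge\ell$ by $\ell$. To the remaining cells we apply the product
estimate. Summing over $c_m,\ldots,c_1$ in this order we obtain
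\[
\|T\|_m\le C\sum_cg_c+m(4\lambda+1)^2\,\ell\,\max_cg_c
\le\frac{C}{\log L}\big(1+m\ell^{-3/4}\big),
\]
where $C$ does not depend on $m$. For $m:=\lceil\log\ell\rceil$ this is at most
$t:=C'/\log L$, and hence $\E(T-et)_+\le(et)^{1-m}\E T^m\le C/\ell$. As
$\ell\ge n^\beta$, all error terms are bounded by a negative power of $n$, and
\eqref{excess} follows.

\subsection{Contraction from scale to scale: Lemma \ref{lescale}}

For $k=0$ the assertion follows from \eqref{mom}. By symmetry we may therefore
assume $|k|=|k_1|>0$. Let
\[
\bar k:=1\wedge|k|,\qquad\ep:=\frac{\ep_0}{1\vee|k|}\quad\text{and}\quad
L:=\exp(C_2/\bar k^2),
\]
where the constant $C_2\ge1$ is chosen below. Note that
$\ep|k_1|=\ep_0\bar k$. If $L>n^\beta$, then $\bar k^2\log n\le C_2/\beta$, and
the assertion again follows from \eqref{mom}. So let $L\le n^\beta$, which
implies $1/\bar k\le\sqrt{\log n}$. We put
\[
m:=\lfloor\beta\log n/\log L\rfloor\quad\text{and}\quad
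\ell_j:=n^\beta L^j\le n^{2\beta}\quad(0\le j\le m).
\]
Let $\chi_0$ arise from a fixed smooth probability density supported in $\La_1$
by dilation with the factor $\ell_0$. Let $\chi_{j+1}$ be the convolution of
$\chi_j$ with the uniform distribution on $\La_{\ell_{j+1}}$. Then $\chi_j$ is
supported in $\La_{2\ell_j}$, $\|\chi_j\|_\infty\le C$ and
$\|\partial_1\chi_j\|_1+\|\partial_1\chi_j\|_\infty\le Cn^{-\beta}$. We define
\[
A_j(x):=\sum_{l=1}^N\chi_j(Y_l-x)e^{ik\cdot Y_l},\qquad
a_j:=\sup\Big\{\E|A_j(x)|^2:\ |x|\le\sum_{j<j'\le m}\ell_{j'}\Big\}.
\]
The noise is independent of the positions, so the point process
$\{Y_1,\ldots,Y_N\}$ also has Ruelle bound $\zeta$. By \eqref{mom} every moment
of $A_j(x)$ is bounded by a constant.

The variable $A_{j+1}(x)$ is the average of $A_j(x')$ over
$x'\in x+\La_{\ell_{j+1}}$. So $\E|A_{j+1}(x)|^2$ is the average of
$\E[A_j(x')\overline{A_j(x'')}]$ over two such points. If $x$ is allowed in the
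definition of $a_{j+1}$, then $x'$ and $x''$ are allowed in that of $a_j$. The
pairs with $|x'-x''|\le5\sqrt L\ell_j$ form a fraction of at most $25/L$, and
for them we use the bound $a_j$. For the other pairs we take $v$ from
\eqref{vlog} with $\ell=\ell_j$. Its support is disjoint from that of
$\chi_j(.-x'')$, and
\[
D_vA_j(x')=ik_1A_j(x')+\sum_{l=1}^N\partial_1\chi_j(Y_l-x')e^{ik\cdot Y_l}.
\]
The last sum has $L^2$-norm at most $Cn^{-\beta}$ by \eqref{mom}. We apply Lemma
\ref{lemermin} with $F_1:=A_j(x')$ and $F_2:=\overline{A_j(x'')}$, and then
Lemma \ref{leconc}. With $\kappa_3:=\beta\wedge(\kappa_1/2)$ this gives
\[
\ep_0\bar k\,\big|\E[A_j(x')\overline{A_j(x'')}]\big|
\le\frac{Ca_j}{\sqrt{\log L}}+Cn^{-\kappa_3}.
\]
Since $\bar k\sqrt{\log L}=\sqrt{C_2}$, we arrive at
\[
a_{j+1}\le\Big(25e^{-C_2}+\frac{C}{\sqrt{C_2}}\Big)a_j+Cn^{-\kappa_3}\sqrt{\log n},
\]
where $C$ depends neither on $C_2$ nor on $k$. We choose $C_2$ such that the
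bracket is at most $1/2$. Then
\[
a_m\le C2^{-m}+Cn^{-\kappa_3/2}\le Cn^{-\alpha_0\bar k^2}\quad\text{for }\;
\alpha_0:=\frac{\kappa_3}2\wedge\frac{\beta\log2}{C_2}.
\]
It remains to remove the noise. Let $\chi:=\chi_m$. By the definition of $Y_l$
\[
\E\big[e^{ik_1\xi_0}A_m(0)\,\big|\,X\big]
=\sum_{x\in X}e^{ik\cdot x}\iint\chi(x+(t-t')e_1)\,e^{ik_1t}\phi(t)\phi(t')\,dt\,dt' .
\]
If we replace $\chi(x+(t-t')e_1)$ by $\chi(x)$, the error is at most
$\sum_{x\in X}\int_{-1}^1|\partial_1\chi(x+te_1)|\,dt$, and this has $L^2$-norm
at most $Cn^{-\beta}$. Furthermore
$\int e^{ik_1t}\phi(t)\,dt=\int\cos(k_1t)\phi(t)\,dt\ge1/2$, because
$\ep|k_1|\le1/4$. By Jensen's inequality we conclude
\[
\Big\|\sum_{x\in X}\chi(x)e^{ik\cdot x}\Big\|_2\le2\sqrt{a_m}+Cn^{-\beta},
\]
which proves the lemma.

%=====================================================================

\end{document}
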